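\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}

\begin{document}

\title[]{The exact range of the converse\\ of Laguerre's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A positive sequence $(\lambda_k)$ is zero-diminishing if $\sum \lambda_k a_k x^k$ never has more real zeros than the real polynomial $\sum a_k x^k$. Laguerre's examples are $\lambda_k = 1/\phi(k)$, where $\phi$ is a Laguerre--P\'olya function with only negative zeros. We determine exactly up to which rate of growth there are no others: given $0 < N_1 \leq N_2 \leq \dots$, all zero-diminishing sequences with $\lambda_k^{1/k} = O(N_k)$ are of Laguerre's form if and only if
$$ \sum_{k=1}^{\infty} \frac{1}{\sqrt{N_k}} = \infty.$$
Sufficiency goes back to Bakan and Ruscheweyh, and we prove necessity. The proof follows the zeros of a polynomial along a discrete heat flow. When the series converges, the polynomials that lose no zeros along a suitable flow form, after normalization, a normal family.
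\end{abstract}

\maketitle

\section{Introduction}

\subsection{Introduction.}
In 1884, Laguerre \cite{laguerre} found a way of changing the coefficients of a polynomial that cannot create real zeros. Write $Z(f)$ and $Z_+(f)$ for the number of real and of positive zeros of $f$, counted with multiplicity. A sequence of positive numbers $(\lambda_k)_{k \geq 0}$ is \textit{zero-diminishing} if the operator
$$ \Lambda : \sum a_k x^k \longmapsto \sum \lambda_k a_k x^k \qquad \mbox{satisfies} \qquad Z(\Lambda f) \leq Z(f)$$
for all real polynomials $f \not\equiv 0$. (Equivalently, $(1/\lambda_k)$ is a complex zero decreasing sequence.) Laguerre's theorem, in its modern form, says that this is the case for $\lambda_k = 1/\phi(k)$ whenever
\begin{equation} \label{lp}
\phi(z) = b\, e^{-tz^2 + az} \prod_{j} \left(1 + \frac{z}{\alpha_j}\right) e^{-z/\alpha_j}
\end{equation}
with $b>0$, $t \geq 0$, $a \in \mathbb{R}$, $\alpha_j > 0$ and $\sum \alpha_j^{-2} < \infty$. We call these the \textit{Laguerre sequences}.

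Karlin \cite[p.~382]{karlin} asked in 1968 for a description of all zero-diminishing sequences. Early solutions turned out to be incorrect (see \cite{bg}), and the converse of Laguerre's theorem has since been established under additional hypotheses. Sequences interpolated by polynomials or by certain entire functions are treated in \cite{bcc, cc95, cc97}. Bakan, Craven, Csordas and Golub \cite{bccg} proved the converse when $\lambda_k^{1/k}$ is bounded. Bakan and Ruscheweyh \cite{br} proved it under a Carleman condition, which for the Stieltjes moment problem reads
\begin{equation} \label{carleman}
\sum_{k=1}^{\infty} \lambda_k^{-1/(2k)} = \infty.
\end{equation}
A conjectural tropical approach to Karlin's problem is due to Forsg{\aa}rd, Novikov and Shapiro \cite{fns}.

\subsection{The threshold.}
These results leave open how far the converse extends. Condition \eqref{carleman} enters only to make a moment problem determinate, and Laguerre sequences such as $(3k)!$ and $e^{k^2}$ violate it. It could therefore be an artifact of the method. We show that it cannot be weakened at all.

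\begin{theorem}
Let $0 < N_1 \leq N_2 \leq \dots$. Every zero-diminishing sequence with $\lambda_k^{1/k} = O(N_k)$ is a Laguerre sequence if and only if
$$ \sum_{k=1}^{\infty} \frac{1}{\sqrt{N_k}} = \infty.$$
\end{theorem}

For instance, the converse of Laguerre's theorem is true for $N_k = k^2 \log^2 (k+1)$ and false for $N_k = k^2 \log^{2+\varepsilon} (k+1)$ for every $\varepsilon>0$. As in the Denjoy--Carleman theorem on quasi-analytic classes, only monotonicity is required of $N_k$. The new statement is the necessity of the condition. Sufficiency is the theorem of Bakan and Ruscheweyh, and we include a short proof of it in the form needed here. We do not classify the zero-diminishing sequences beyond the threshold.

\subsection{A positive double zero.}
The sequences that appear beyond the threshold are explicit. Suppose that $\alpha_j \geq \kappa j$ for some $\kappa > 0$ and all $j \geq 1$, and let
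\begin{equation} \label{seq}
\lambda_k = \prod_{j=1}^{\infty} \frac{(1+1/\alpha_j)^k}{1 + k/\alpha_j}, \qquad m_j = \prod_{i=1}^{j} \left(1 + \frac{1}{\alpha_i}\right), \qquad m_0 = 1.
\end{equation}
This is the Laguerre sequence with $t=0$, normalized by $\lambda_0 = \lambda_1 = 1$. With $A = e(1+1/\kappa)$ we have
\begin{equation} \label{prod}
1 \leq \prod_{j=1}^{k} \left(1 + \frac{k}{\alpha_j}\right) \leq \left(1 + \frac{1}{\kappa}\right)^k \frac{k^k}{k!} \leq A^k.
\end{equation}
Each factor of $\lambda_k$ with $j > k$ lies between $1$ and $\exp(k^2/(2\kappa^2j^2))$. Hence
\begin{equation} \label{size}
A^{-1} m_k \leq \lambda_k^{1/k} \leq e^{1/(2\kappa^2)} m_k,
\end{equation}
and \eqref{carleman} fails precisely when
$$ S = \sum_{j=0}^{\infty} \frac{1}{\sqrt{m_j}} < \infty.$$

\begin{theorem}
Let $(\lambda_k)$ be given by \eqref{seq} and let $0<c<1$. The sequence
$$ \frac{\lambda_k}{(k-c)^2}, \qquad k = 0,1,2,\dots,$$
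is never a Laguerre sequence. If $S < \infty$, it is zero-diminishing for all sufficiently small $c$. If $S = \infty$, it is zero-diminishing for no $c$.
\end{theorem}

Taking $\alpha_j = j/r$, we see that $\Gamma(rk+1)/(k-c)^2$ is zero-diminishing for small $c$ if and only if $r > 2$. Likewise $(k!)^3/(k-c)^2$ is zero-diminishing for small $c$, while $(k!)^2/(k-c)^2$ never is. The factor $(k-c)^2$ should be compared with a result of Craven and Csordas \cite{cc95}: for $0<c<1$, the sequence $k(k-c)$ is complex zero decreasing and the sequence $(k-c)^2$ is not.

\subsection{A discrete heat flow.}
Our approach resembles that of Steinerberger \cite{stein}, who runs the equation $u_t = \pm((pu_x)_x - qu_x)$ on polynomials to study the zeros of classical orthogonal polynomials. The number of real zeros is monotone along such a flow. When it is forced to be constant, the zeros cannot collide and can be followed as particles.

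We use a similar flow in discrete time. Let $\theta = x \frac{d}{dx}$. Starting from a real polynomial $h_0 = h$, define polynomials $h_1, h_2, \dots$ by
\begin{equation} \label{flow}
\left(1 + \frac{\theta}{\alpha_j}\right) h_j = h_{j-1}, \qquad \mbox{that is,} \qquad h_j(x) = \alpha_j \int_0^1 h_{j-1}(xy)\, y^{\alpha_j - 1}\, dy.
\end{equation}
Then $h_j(m_j x) \rightarrow \Lambda h(x)$. In the rescaled variable, step $j$ multiplies $x^k$ by $1 + k(k-1)/(2\alpha_j^2) + O_k(\alpha_j^{-3})$. It is thus a discretization of $u_t = x^2 u_{xx}$, which is the case $p = x^2$, $q = 2x$. The main step of the paper is that a polynomial which keeps its zeros along this flow is controlled in the whole plane by its first two nodal intervals.

\begin{theorem}
Let $(\lambda_k)$ be given by \eqref{seq} with $S < \infty$. Let $h$ be a real polynomial with $Z_+(\Lambda h) = Z_+(h) \geq 2$, let $x_2$ be its second positive zero, and suppose that
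$$ |h(x) - 1| \leq x \qquad \mbox{for all} \quad 0 \leq x \leq x_2.$$
Then, with a constant $C$ depending only on $\kappa$,
$$ |h(z)| \leq \exp\left(C S \sqrt{|z|}\right) \qquad \mbox{for all} \quad z \in \mathbb{C}.$$
\end{theorem}

The bound depends neither on the degree nor on the number of zeros. The assumption on $[0,x_2]$ is only a normalization: if $h(0) \neq 0$, it holds after dividing by $h(0)$ and dilating.

\section{Proofs}

Theorem 1 is deduced from Theorem 2, and Theorem 2 from Theorem 3. The first step of \S 2.1 and the first step of \S 2.2 are self-contained and are used again later.

\subsection{Proof of Theorem 1.}
We quote three classical results; for the first two see \cite{akhiezer}.
\begin{itemize}
\item (Stieltjes) If a linear functional $L$ on $\mathbb{R}[x]$ satisfies $L(p) \geq 0$ and $L(xp) \geq 0$ whenever $p \geq 0$ on $\mathbb{R}$, then $L$ is integration against a positive measure on $[0,\infty)$.
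\item (Carleman, M. Riesz) If the moments of a positive measure $\nu$ on $[0,\infty)$ satisfy \eqref{carleman}, then polynomials are dense in $L^2(\nu)$. This is the usual statement on $\mathbb{R}$, applied to the symmetrized image of $\nu$ under $y \mapsto \sqrt{y}$.
\item (Schoenberg \cite{sch1, sch2}) Let $\eta \neq 0$ be a finite positive measure on $\mathbb{R}$ such that $\int F(s+u)\, d\eta(u)$ has no more sign changes than $F$, for every bounded continuous $F$. Then $\int e^{zu} d\eta(u) = 1/\phi(z)$ in a strip around the imaginary axis, where $\phi$ has the form \eqref{lp} with real $\alpha_j \neq 0$ of either sign.
\end{itemize}

\begin{proof}
\textit{Step 1. A zero-diminishing sequence satisfying \eqref{carleman} is a Laguerre sequence} (cf.\ \cite{br}). If $p > 0$ on $\mathbb{R}$, then $\Lambda p$ has no real zeros and $\Lambda(xp)$ vanishes only at the origin. Both are therefore positive at $x=1$. Stieltjes' theorem gives a positive measure $\mu$ on $[0,\infty)$ with
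$$ \Lambda f(x) = \int f(xy)\, d\mu(y),$$
and we use this formula for bounded $f$ as well. In particular, $\lambda_k/\lambda_{k-1}$ is nondecreasing. By Carleman's inequality, \eqref{carleman} is then equivalent to $\sum (\lambda_{k-1}/\lambda_k)^{1/2} = \infty$, so it is unaffected by a shift of the index.

Let $f$ be bounded and Borel on $[0,\infty)$. Let $q \not\equiv 0$ be a real polynomial of degree $d$ such that $qf \geq 0$ and $f$ vanishes wherever $q$ does. We claim that $\Lambda f$ has at most $d$ sign changes on $(0,\infty)$. Suppose that it alternates in sign at $0 < \xi_0 < \dots < \xi_{d+1}$, and let $\nu$ be the sum of the images of $\mu$ under the maps $y \mapsto \xi_i y$. The moments of $|q|\nu$ are at most $K^{k+1}\lambda_{k+d}$ for some $K$, so there are real polynomials $p_l \rightarrow \sqrt{f/q}$ in $L^2(|q|\nu)$. The polynomials
$$ f_l = q \cdot \left(p_l^2 + 1/l\right)$$
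have at most $d$ real zeros and converge to $f$ in $L^1(\nu)$. For large $l$, the polynomial $\Lambda f_l$ alternates at the $\xi_i$ and has at least $d+1$ zeros, a contradiction.

Apply the claim with $q = x-1$ to a function that equals $-\varepsilon$ at the origin and, on $(0,\infty)$, is a fixed continuous nonnegative bump supported in $[2,3]$. Since $\lambda_1 > 0$, the function $\Lambda f$ is positive somewhere if $\varepsilon$ is small. It tends to $-\varepsilon \mu(\{0\})$ as $x \rightarrow 0$ and as $x \rightarrow \infty$. Hence $\mu(\{0\}) = 0$.

Next, let $f$ be bounded and continuous on $(0,\infty)$ with $d$ sign changes, and set $f(0) = 0$. The claim applies with a polynomial $q$ of degree $d$. So Schoenberg's theorem applies to the image of $\mu$ under the logarithm, and
$$ \phi(z) \int y^z\, d\mu(y) = 1$$
near the imaginary axis. Both factors are holomorphic for $\operatorname{Re} z > 0$, so the identity persists there. Thus $\phi$ has no positive zeros and $\lambda_k = 1/\phi(k)$. This also proves the theorem when $\sum N_k^{-1/2} = \infty$.

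\textit{Step 2. The convergent case.} Suppose that $\varepsilon_i = N_i^{-1/2}$ is summable. We regularize this nonincreasing sequence by setting
$$ b_j = \sum_{i=1}^{\infty} \frac{i\, \varepsilon_i}{(i+j)^2}, \qquad j \geq 0.$$
Then $\sum_{j \geq 1} b_j \leq \sum_{i \geq 1} \varepsilon_i < \infty$ and, for $j \geq 1$,
$$ b_j \geq \varepsilon_j \sum_{i=1}^{j} \frac{i}{4j^2} \geq \frac{\varepsilon_j}{8}, \qquad 1 < \left(\frac{b_{j-1}}{b_j}\right)^2 \leq \left(1 + \frac{1}{j}\right)^4 \leq 1 + \frac{15}{j}.$$
Define $\alpha_j$ by $1 + 1/\alpha_j = (b_{j-1}/b_j)^2$. Then $\alpha_j \geq j/15$ and $m_j = (b_0/b_j)^2$. Consequently $S < \infty$ and $m_j \leq 64\, b_0^2 N_j$. By Theorem 2, the sequence $\lambda_k/(k-c)^2$ is zero-diminishing for small $c$ and is not a Laguerre sequence. By \eqref{size}, its $k$-th root is $O(N_k)$.
\end{proof}

\subsection{Proof of Theorem 2.}
\begin{proof}
\textit{Step 1. Zeros along the flow.} For every real polynomial $h \not\equiv 0$,
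\begin{equation} \label{mono}
Z_+(h) \geq Z_+(h_1) \geq Z_+(h_2) \geq \dots \geq Z_+(\Lambda h).
\end{equation}
Indeed, \eqref{flow} can be written as $(x^{\alpha_j} h_j)' = \alpha_j x^{\alpha_j - 1} h_{j-1}$. A positive zero of $h_j$ of multiplicity $l$ is a zero of $h_{j-1}$ of multiplicity $l-1$. By Rolle's theorem, $h_{j-1}$ also vanishes between the origin and the first positive zero of $h_j$, and between any two consecutive ones. So $1 + \theta/\alpha_j$ never decreases $Z_+$. For the last inequality in \eqref{mono}, apply to $\Lambda h$ the operators $1 + \theta/\alpha_i$ with $j < i \leq J$ and replace $x$ by $x/m_J$. As $J \rightarrow \infty$, the resulting polynomials converge to $h_j$. They have the same degree as $h_j$ and the same order of vanishing at $0$, so none of their positive zeros escape in the limit.

Suppose now that $Z_+(\Lambda h) = Z_+(h) = n$. Then the zeros of $h_{j-1}$ just listed are all of its positive zeros, and those produced by Rolle's theorem are simple. A positive zero of $h_{j-1}$ of multiplicity $l \geq 2$ would be a zero of $h_j$ of multiplicity $l+1$, of $h_{j+1}$ of multiplicity $l+2$, and so on, which is impossible. Hence every $h_j$ has $n$ simple positive zeros $x_1(j) < \dots < x_n(j)$, and
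\begin{equation} \label{inter}
x_1(j-1) < x_1(j) < x_2(j-1) < x_2(j) < \dots < x_n(j-1) < x_n(j).
\end{equation}

\textit{Step 2. The shape of a counterexample.} Suppose that $\lambda_k/(k-c)^2$ is not zero-diminishing. The associated operator commutes with $x \mapsto -x$ and preserves the order of vanishing at $0$. It must therefore increase the number of positive zeros of some polynomial $f$. Writing $f = (\theta - c)^2 h$ with a polynomial $h$, this means
$$ Z_+(\Lambda h) > Z_+(f).$$
Let $n = Z_+(h)$ and
$$ w(s) = e^{-cs} h(e^s), \qquad \mbox{so that} \qquad w''(s) = e^{-cs} f(e^s).$$
Rolle's theorem gives $Z_+(f) \geq n-2$, and \eqref{mono} gives $Z_+(\Lambda h) \leq n$. The parity of $Z_+$ is determined by the signs of the lowest and the highest nonzero coefficient, so it is the same for $f$, $h$ and $\Lambda h$. The only possibility is
$$ Z_+(\Lambda h) = Z_+(h) = n \geq 2 \qquad \mbox{and} \qquad Z_+(f) = n-2.$$
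By Step 1, the positive zeros $x_1 < \dots < x_n$ of $h$ are simple. The count shows that $w'$ and $w''$ have only the zeros required by Rolle's theorem. So the first zero $\tau$ of $w'$ is its only zero in $(\log x_1, \log x_2)$, and $w''$ has no zeros in $(-\infty, \tau)$.

If $h(0) = 0$, then $w(s) \rightarrow 0$ as $s \rightarrow -\infty$, because $c<1$, and $w'$ would vanish before $\log x_1$. We may thus assume that $h(0) = 1$. After a dilation, which changes $w$ by a translation and a positive factor, we may also assume that
\begin{equation} \label{norm}
\max_{0 \leq x \leq x_2} \left| \frac{h(x) - 1}{x} \right| = 1.
\end{equation}
Then $x_1 \geq 1$ and $\tau > 0$. Looking at $s \rightarrow -\infty$, we find that $w$ is decreasing and convex on $(-\infty, \tau]$. On $[\tau, \log x_2]$ it increases to $0$. Since $w'(0) < 0$, it follows that
\begin{equation} \label{tangent}
w(0) + w'(0)\, s \leq w(s) \leq w(0) \qquad \mbox{for} \quad 0 \leq s \leq \log x_2.
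\end{equation}

\textit{Step 3. The case $S < \infty$.} Suppose that such a polynomial $h = h^{(c)}$ exists for a sequence of values $c \rightarrow 0$. By Theorem 3 and Montel's theorem, a subsequence converges locally uniformly to an entire function $g$ with $g(0) = 1$. The function $g(e^s)$ is convex, nonincreasing and bounded on $(-\infty, 0]$. It is therefore constant, and $g \equiv 1$.

Along the subsequence, $(h^{(c)}(z) - 1)/z \rightarrow 0$ locally uniformly in $\mathbb{C}$. The maximum in \eqref{norm} is thus attained at points $y_c \rightarrow \infty$. Moreover $w(0) \rightarrow 1$ and $w'(0) \rightarrow 0$. For small $c$, \eqref{tangent} now yields
$$ y_c = |h^{(c)}(y_c) - 1| \leq 1 + y_c^{\,c}\, |w(\log y_c)| \leq 1 + \sqrt{y_c}\,(2 + \log y_c),$$
which is false for large $y_c$. Hence $\lambda_k/(k-c)^2$ is zero-diminishing for all small $c$.

\textit{Step 4. The remaining assertions.} For $\phi$ as in \eqref{lp}, the function
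$$ R_{\phi}(z) = \frac{\phi(z) \phi(z+2)}{\phi(z+1)^2} = e^{-2t} \prod_j \left(1 - \frac{1}{(z+1+\alpha_j)^2}\right)$$
is bounded and holomorphic for $\operatorname{Re} z > 0$, and it is positive for $z > 0$. Let $\lambda_k = 1/\phi(k)$ and suppose that $(k-c)^2 \phi(k) = \psi(k)$ for all $k$, with $\psi$ also of the form \eqref{lp}. Then
$$ R_{\psi}(z) = R_{\phi}(z) \left(1 - \frac{1}{(z+1-c)^2}\right)^2$$
at all positive integers. Both sides are bounded and holomorphic in the right half-plane, where the positive integers violate the Blaschke condition. They therefore agree throughout the half-plane, and we obtain the contradiction $R_{\psi}(c) = 0$. So $\lambda_k/(k-c)^2$ is not a Laguerre sequence. If $S = \infty$, it satisfies \eqref{carleman} by \eqref{size}, and Step 1 of \S 2.1 shows that it is not zero-diminishing.
\end{proof}

\subsection{Proof of Theorem 3.}
\begin{proof}
By Step 1 of \S 2.2, the positive zeros of the polynomials $h_j$ are simple and satisfy \eqref{inter}. We first show that the flow pushes the first zero beyond $m_j$. We then turn this into a bound on $h$ by two classical devices: integration against a polynomial with the same sign changes, and the Poisson formula as it is used in minimum modulus theorems.

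\textit{Step 1. The flow preserves the normalization.} We claim that
\begin{equation} \label{cone}
|h_j(x) - 1| \leq \frac{x}{m_j} \qquad \mbox{for all} \quad 0 \leq x \leq x_2(j).
\end{equation}
For $j=0$ this is the hypothesis. Assume it for $j-1$. If $x \leq x_2(j-1)$, then \eqref{flow} gives
$$ |h_j(x) - 1| \leq \alpha_j \int_0^1 \frac{xy}{m_{j-1}}\, y^{\alpha_j - 1}\, dy = \frac{x}{m_j}.$$
On the remaining interval $[x_2(j-1), x_2(j)]$, the interlacing \eqref{inter} shows that $h_j \leq 0 \leq h_{j-1}$. Hence
$$ x h_j'(x) = \alpha_j \left(h_{j-1}(x) - h_j(x)\right) \geq 0$$
there. So $|h_j - 1| = 1 - h_j$ is nonincreasing on this interval while $x/m_j$ increases, which proves \eqref{cone}.

Evaluating \eqref{cone} at $x_1(j)$ gives $x_1(j) \geq m_j$. If $h$ has more than $j \geq 1$ positive zeros, then \eqref{inter} gives $x_{j+1}(0) > x_j(1) > \dots > x_1(j)$. Altogether, for $j \geq 1$,
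\begin{equation} \label{two}
|h_j| \leq 2 ~\mbox{ on } [0, m_j] \qquad \mbox{and} \qquad h \mbox{ has at most $j$ zeros in } (0, m_j].
\end{equation}

\textit{Step 2. A local estimate.} Put $H(s) = h(e^s)$, $H_j(s) = h_j(e^s)$ and $D = d/ds$, so that $H = \prod_{i \leq j} (1 + D/\alpha_i) H_j$. Let $j \geq 1$ and $I = [l-1, l]$, where $e^l \leq m_j$. Define
$$ P(s) = (s-l+1)^j (s-l)^j \prod_{\sigma \in I,~H(\sigma) = 0} (s - \sigma).$$
By \eqref{two}, this is a monic polynomial of degree at most $3j$, and all its zeros lie in $I$. Thus $|P| \leq 1$ on $I$, and $|P| \leq 8^j$ at all complex points within distance $1$ of $I$. Cauchy's estimate gives $|P^{(i)}| \leq i!\, 8^j \leq j^i\, 8^j$ on $I$ for $0 \leq i \leq j$.

The product $HP$ does not change sign on $I$, and $P$ vanishes to order at least $j$ at both endpoints. Integrating by parts and using \eqref{two} and \eqref{prod}, we obtain
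$$ \int_I |HP|\, ds = \left| \int_I H_j \cdot \prod_{i=1}^{j} \left(1 - \frac{D}{\alpha_i}\right) P \, ds \right| \leq 2 \cdot 8^j \prod_{i=1}^{j} \left(1 + \frac{j}{\alpha_i}\right) \leq 2 (8A)^j.$$
For $\sigma \in I$ we have $\int_I \log|s - \sigma|\, ds \geq -1 - \log 2$, and hence $\int_I \log |P|\, ds \geq -6j$. Jensen's inequality yields
\begin{equation} \label{local}
\int_I \log(1 + |H|)\, ds \leq \log \left( \int_I (1 + |H|)|P|\, ds \right) - \int_I \log |P|\, ds \leq C_1 j,
\end{equation}
where $C_1 = \log(24A) + 6$.

\textit{Step 3. Summation.} For an integer $l \geq 1$, let $j(l)$ be the least $j$ with $m_j \geq e^l$. It exists because $S < \infty$, and it equals the number of $j \geq 0$ with $m_j < e^l$. Therefore
$$ \sum_{l=1}^{\infty} j(l)\, e^{-(l-1)/2} = \sum_{j=0}^{\infty} \, \sum_{l > \log m_j} e^{-(l-1)/2} \leq \frac{e^{1/2}}{1 - e^{-1/2}}\, S \leq 5S.$$
Since $x_1(0) \geq 1$, we have $\log^+|h(x)| \leq x$ on $[0,1]$. On $[e^{l-1}, e^l]$ we use \eqref{local} with $j = j(l)$. As $S \geq 1$, this gives
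\begin{equation} \label{logint}
\int_0^{\infty} \frac{\log^+ |h(x)|}{x^{3/2}}\, dx \leq 2 + 5 C_1 S \leq (2 + 5C_1) S.
\end{equation}

\textit{Step 4. From the half-line to the plane.} For $R, \rho > 0$, the Poisson formula for $\log|1 - y^2/\rho|$ in the upper half-plane, evaluated at $y = i\sqrt{R}$, reads
$$ \log\left(1 + \frac{R}{\rho}\right) = \frac{\sqrt{R}}{\pi} \int_0^{\infty} \log\left|1 - \frac{x}{\rho}\right| \frac{dx}{\sqrt{x}\,(x+R)}.$$
Write $h(z) = \prod (1 - z/\zeta)$, where $\zeta$ runs over all complex zeros of $h$, and note that $|1 - x/|\zeta|| \leq |1 - x/\zeta|$ for $x > 0$. For $|z| = R$ we conclude that
\begin{align*}
\log |h(z)| \leq \sum_{\zeta} \log\left(1 + \frac{R}{|\zeta|}\right) &\leq \frac{\sqrt{R}}{\pi} \int_0^{\infty} \frac{\log |h(x)|}{\sqrt{x}\,(x+R)}\, dx \\
&\leq \frac{\sqrt{R}}{\pi} \int_0^{\infty} \frac{\log^+ |h(x)|}{x^{3/2}}\, dx.
\end{align*}
By \eqref{logint}, the theorem holds with $C = (2 + 5C_1)/\pi$.
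\end{proof}

\end{document}
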